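\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}

\title{A Gorenstein ring without test modules for Dutta multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $R$ be a complete local domain, and let $\FF$ be a bounded complex of finite free $R$-modules with homology of finite length. The \emph{Dutta multiplicity} of $\FF$ is
\[
\chi_\infty(\FF)=\ch(\FF)([\Spec R]),
\]
where $\ch(\FF)$ is the localized Chern character (cf.\ Roberts [R]). In characteristic $p$ it is the limit of the normalized Euler characteristics of the Frobenius pullbacks of $\FF$ (cf.\ Dutta [D]). If $\FF$ resolves a module $N$, we write $\chi_\infty(N)$.

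All modules in this paper are finitely generated. A \emph{test module} is a nonzero maximal Cohen--Macaulay (MCM) module $M$ such that
\[
\chi(\FF\otimes M)=\chi_\infty(\FF)\cdot\rank M\qquad\text{for all }\FF .
\]
Test modules were introduced by Kurano [K1]; we use the definition of Chan and Kurano [CK]. When a test module exists, the Dutta multiplicity of a module is the length of a single module divided by a rank. Related material can be found in [DK], [K2] and [RS].

A complete intersection is a test module over itself. If $R$ is Cohen--Macaulay of dimension at most $3$, then $R\oplus\omega_R$ is a test module, by Proposition 3.7 of [K2]. Kurano showed that the small Cohen--Macaulay conjecture would give a test module for every $R$ (Theorem 1.3 of [K1]). In Section 2 of [CK], Chan and Kurano study test modules over Cohen--Macaulay rings, and raise the problem of whether every Gorenstein ring has one. They show that if $R$ is Cohen--Macaulay of characteristic $p$, with algebraically closed residue field, then $\chi_\infty$ is at least a limit of functions $\chi(-\otimes M)/\rank M$ with $M$ MCM.

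We show that the problem has a negative answer, and that over $\CC$ even this approximation is impossible. In Theorem \ref{main} we obtain, in every dimension $\ge5$, a complete Gorenstein local domain $R$ containing $\CC$ and a module $N$ of finite length and finite projective dimension such that
\begin{equation}\label{gap}
\ell(N\otimes M)\ \ge\ (\chi_\infty(N)+1)\rank M\qquad\text{for every MCM module }M .
\end{equation}

Complete local domains over $\CC$ with no nonzero MCM module have recently been found. See OpenAI [O], Chen [Ch], Anghel and Chindea [AC], and, for graded modules, Anghel [A]. Those rings are of course not Cohen--Macaulay, so they do not bear directly on the problem of Chan and Kurano. We borrow their method, which is to extend a module across the exceptional divisor of a cone, normalize the extension as in Chen and Sun [CS], and apply Bogomolov's inequality.

Our example comes from the case of equality in that method. Starting from a surface of the type found by Kodaira [Ko] and Atiyah [At], we construct in Section 3 a polarized fourfold $(X,H)$ with an Ulrich line bundle numerically equivalent to $\frac12(K_X+5H)$. The cone over $X$ then has an MCM module, but there is no room for a Chern number of its MCM modules to move to the value required of a test module. This is proved in Section 4, in a form which is stable under small perturbations. In Section 5 we build a Cohen--Macaulay ring whose MCM modules are all small perturbations of modules over the cone.

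The Gorenstein rings that we obtain are not normal. We do not decide the problem for normal Gorenstein rings, or in dimension $4$.

\section{Preliminaries on Dutta multiplicity and semistability}

We use the following standard facts (cf.\ Chapters 18 and 20 of [F], and [R]). If $\FF$ resolves a module $N$ of finite length and $M$ is MCM, then $\FF\otimes M$ has no higher homology, so that $\chi(\FF\otimes M)=\ell(N\otimes M)$. The Dutta multiplicity of the Koszul complex on a system of parameters is the multiplicity of the parameter ideal. If $R\subset R'$ is a finite extension of complete local domains with the same residue field, then the projection formula gives
\begin{equation}\label{proj}
\chi_\infty(\FF\otimes R')=\rank_R R'\cdot\chi_\infty(\FF).
\end{equation}

For the rest of this section $X$ is a nonsingular complex projective fourfold with an ample divisor $H$. Linear and numerical equivalence are denoted by $\sim$ and $\equiv$.

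\begin{theorem}[Bogomolov, Miyaoka {[M]}; see also Theorem 3.2 of {[L]}]\label{bog}
Let $D_1,D_2,D_3$ be nef divisors with $D_1D_2D_3\not\equiv0$. If $F$ is a torsion free sheaf which is slope semistable with respect to $D_1D_2D_3$, then
\[
\bigl(c_1(F)^2-2\rank F\cdot\ch_2(F)\bigr)\cdot D_2D_3\ge0 .
\]
\end{theorem}

Fix a $\mathbb Q$-divisor $\beta$, and put $\ch^\beta(F)=\ch(F)e^{-\beta}$. Let $F$ be torsion free of rank $s>0$. If $\gamma$ is a product of three nef divisors with $H\gamma>0$, and $\Omega$ is a product of two nef divisors with $H^2\Omega>0$, set
\[
\mu_\gamma(F)=\frac{\ch_1^\beta(F)\cdot\gamma}{s\,H\gamma},\qquad
e_\Omega(F)=\frac{2\ch_2^\beta(F)\cdot\Omega}{s\,H^2\Omega}.
\]
Let $x_\gamma(F)\in\mathbb R^s$ list the Harder--Narasimhan slopes of $F$ for $\mu_\gamma$ in decreasing order, each repeated according to the rank of its factor. We give $\mathbb R^s$ the inner product $\langle x,y\rangle=\frac1s\sum x_jy_j$, with norm $\|x\|$. If $F\subset F'$ have the same rank, then each entry of $x_\gamma(F)$ is at most the corresponding entry of $x_\gamma(F')$.

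The next lemma is a variant of the estimates of Langer in Section 3 of [L].

\begin{lemma}\label{compare}
Suppose that $D$ is nef and $HD\Omega>0$. Then
\[
e_\Omega(F)\le\|x_{H\Omega}(F)\|^2-\|x_{H\Omega}(F)-x_{D\Omega}(F)\|^2 .
\]
\end{lemma}

\begin{proof}
By the Hodge Index Theorem, the form $(\xi,\xi')=\xi\xi'\Omega/H^2\Omega$ on real divisor classes is negative semidefinite on the orthogonal complement of $H$. Write $D/(D,H)=H+\nu'$ with $(\nu',H)=0$. Since $(D,D)\ge0$, we have $-(\nu',\nu')\le1$. Given $\xi=yH+\nu$ with $(\nu,H)=0$, put $z=(\xi,D)/(H,D)=y+(\nu,\nu')$. The Cauchy--Schwarz inequality gives $(y-z)^2\le-(\nu,\nu)$, so that
\begin{equation}\label{hodge}
(\xi,\xi)\le 2yz-z^2 .
\end{equation}

Let $F_j$ be the Harder--Narasimhan factors of $F$ for $\mu_{D\Omega}$, and let $\xi_j=\ch^\beta_1(F_j)/\rank F_j$. By Theorem \ref{bog}, $e_\Omega(F_j)\le(\xi_j,\xi_j)$. Put $x=x_{H\Omega}(F)$ and $z=x_{D\Omega}(F)$, and let $y\in\mathbb R^s$ list the numbers $\mu_{H\Omega}(F_j)$, with multiplicities, in the order of the filtration. By \eqref{hodge},
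\[
e_\Omega(F)\le2\langle y,z\rangle-\|z\|^2 .
\]
At each step of the filtration the partial sum of $y$ is at most the partial sum of $x$, and the total sums agree. The vector $z$ is decreasing, and is constant between these steps. Summation by parts gives $\langle y,z\rangle\le\langle x,z\rangle$, and the lemma follows.
\end{proof}

\section{Construction of a Fourfold}

Let $Z$ be a complex elliptic curve. On $Z\times Z$ let $\Delta$ and $\Delta'$ be the graphs of $1$ and $-1$. Put $\Theta=Z\times0+0\times Z$ and $P=\Delta-\Theta$. Then $P$ is a Poincar\'e class, and
\[
\Theta+P=\Delta,\qquad\Theta-P\equiv\Delta',\qquad([n]\times1)^*P\equiv nP .
\]

Let $C$ be the fibre product of $Z\to Z/{\pm1}=\PP^1$ with a double cover $\PP^1\to\PP^1$, where the two branch loci are disjoint. This is a nonsingular curve of genus $3$, with double covers $f:C\to Z$ and $h:C\to\PP^1$. Let $\iota$ and $\kappa$ be their covering involutions, and let $\sigma=\iota\kappa$. Since the branch loci are disjoint, $\sigma$ has no fixed points. Write $\Gamma_\rho\subset C\times C$ for the graph of an automorphism $\rho$.

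\begin{lemma}\label{graphs}
$\Gamma_1-\Gamma_\sigma\equiv(f\times f)^*P$.
\end{lemma}

\begin{proof}
Both $\Gamma_1+\Gamma_\kappa$ and $\Gamma_\iota+\Gamma_\sigma$ are pullbacks by $h\times h$ of divisors of type $(1,1)$. Thus $\Gamma_1-\Gamma_\sigma\sim\Gamma_\iota-\Gamma_\kappa$. The sum of these two divisors is
$(f\times f)^*(\Delta-\Delta')\equiv2(f\times f)^*P$.
\end{proof}

We call a sheaf \emph{acyclic} if all of its cohomology groups vanish.

\begin{theorem}\label{surface}
There exist a nonsingular projective surface $S$, an ample base point free divisor $H_S$ and a line bundle $L$ on $S$ such that
\begin{enumerate}
\item[1.] $2L\equiv K_S+3H_S$.
\item[2.] $L$ and $L(-3H_S)$ are acyclic.
\item[3.] $K_S^2-8\chi(\cO_S)=9H_S^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f':C'\to Z$ be the base change of $f$ by $[12]:Z\to Z$. The curve $C'$ is connected, since $f'$ is a ramified double cover, and it is \'etale over $C$. Let $Y=C'\times C$ and $u=f'\times f:Y\to Z\times Z$. The preimages $D_+$ and $D_-$ of $\Gamma_1$ and $\Gamma_\sigma$ in $Y$ are nonsingular and disjoint, and $D_+-D_-\equiv12u^*P$ by Lemma \ref{graphs}.

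The numerically trivial line bundles on $Y$ form the divisible group $\Pic^0(C')\times\Pic^0(C)$. Hence $\cO_Y(D_+-D_-)$ has a square root
\[
\mathcal G=u^*\cO(6P)\otimes(\lambda'\boxtimes\lambda),\qquad\deg\lambda'=\deg\lambda=0 .
\]
Then $\mathcal G^{-1}(D_+)$ is a square root of $\cO_Y(D_++D_-)$. It defines a double cover $w:S\to Y$, with $S$ nonsingular and connected. Write $w^*D_\pm=2G_\pm$. We have
\[
K_S\sim w^*K_Y+G_++G_-,\qquad w_*\cO_S(G_+)=\cO_Y\oplus\mathcal G .
\]

Choose line bundles $\vartheta'$ on $C'$ and $\vartheta$ on $C$ of Euler characteristic $0$ such that $\vartheta'$, $\vartheta'\otimes\lambda'$, $\vartheta$ and $\vartheta\otimes\lambda$ have no sections. The direct images of these four bundles on $Z$ have rank $2$, degree $0$ and no sections. They are therefore semistable, and so are extensions of line bundles of degree $0$. Let $\mathcal Q\in\Pic^0(Z\times Z)$ be general, and set
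\[
H_S=w^*u^*(2\Theta),\qquad
L=w^*\bigl((\vartheta'\boxtimes\vartheta)\otimes u^*\mathcal Q(3\Theta-3P)\bigr)(G_+).
\]
The divisor $H_S$ is ample and base point free. Since $6w^*u^*P\equiv G_+-G_-$, we obtain 1.

The sheaf $u_*w_*L$ is filtered by line bundles numerically equivalent to $3\Delta$ or $3\Delta'$. Likewise $u_*w_*L(-3H_S)$ is filtered by line bundles numerically equivalent to $-3\Delta$ or $-3\Delta'$. Each of these is the pullback of a line bundle by one of the maps $(x,y)\mapsto x\mp y$, tensored with an element of $\Pic^0(Z\times Z)$. Since $\mathcal Q$ is general, each is nontrivial of degree $0$ on all fibres of that map, and so is acyclic. This proves 2. Finally, by 1, 2 and Riemann--Roch,
\[
0=\chi(L)=\chi(\cO_S)+\tfrac18(9H_S^2-K_S^2).\qedhere
\]
\end{proof}

Put $d=H_S^2$. Three general sections of $H_S$ define a finite morphism $S\to\PP^2$ of degree $d$. From now on let
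\[
\phi:X=S\times\PP^2\longrightarrow X_0=\PP^2\times\PP^2
\]
be the induced morphism. Let $H_1,H_2$ be the hyperplane classes of the two factors, and let $H=H_1+H_2$. We use the same symbols for their pullbacks to $X$, and write $F(n)$ for $F(nH)$. On $X$ we have
\[
H^4=6d,\qquad H^3H_i=3d,\qquad H^2H_i^2=d .
\]
Five general sections $\theta_1,\dots,\theta_5$ of $H$ on $X_0$ define a finite morphism $\varpi:X_0\to\PP^4$ of degree $6$.

Write $\td(X)=e^{-K_X/2}(1+\eta+\cdots)$, where $\eta$ has codimension $2$. The class $\eta$ is the sum of the corresponding classes of $S$ and $\PP^2$, and on a surface this class has degree $\chi(\cO)-K^2/8$. By Theorem \ref{surface},
\begin{equation}\label{eta}
\eta H_1^2=-\frac d8,\qquad\eta H_2^2=-\frac{9d}8,\qquad\eta H^2=-\frac{5d}4 .
\end{equation}

\begin{lemma}\label{ulrich}
Let $U=L(H_S)\boxtimes\cO_{\PP^2}(1)$. Then $\bigoplus_nH^0(X,U(n))$ is a free module over $\CC[\theta_1,\dots,\theta_5]$.
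\end{lemma}

\begin{proof}
The sheaves $U(-1)$ and $U(-4)$ are acyclic by Theorem \ref{surface}. The sheaves $U(-2)$ and $U(-3)$ are acyclic because $\cO_{\PP^2}(-1)$ and $\cO_{\PP^2}(-2)$ are. Thus $U$ is an Ulrich bundle, and its direct image on $\PP^4$ is trivial (Proposition 2.1 of [ESW]).
\end{proof}

\section{Modules over the Cones}

Let
\[
A=\CC[[\theta_1,\dots,\theta_5]]\subset B_0\subset B
\]
be the completed section rings of $(\PP^4,\cO(1))$, $(X_0,H)$ and $(X,H)$. They are normal domains of dimension $5$, finite over $A$. The Segre product $B_0$ is Cohen--Macaulay.

Let $W_B\to W_0\to W_A$ be the base changes to $\Spec A$ of the total spaces of $\cO(-1)$ on $X$, $X_0$ and $\PP^4$. These schemes are regular, and the two maps are finite. Each is projective over the spectrum of the corresponding ring, and isomorphic to it away from the closed point. The exceptional divisors are $X$, $X_0$ and $\PP^4$. Each is the pullback of the next, and has conormal bundle $\cO(1)$.

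For a coherent sheaf $F$ on $X_0$, $X$ or $\PP^4$, let $v(F)$ be the codimension $2$ part of $\ch(F)\cdot\td\cdot e^{-3H}$, where $\td$ is the Todd class of the variety. By Grothendieck--Riemann--Roch, $v$ commutes with $\phi_*$ and $\varpi_*$. On $X_0$ consider the class
\begin{equation}\label{a}
a=H_1^2-H_1H_2+H_2^2=\tfrac32(H_1^2+H_2^2)-\tfrac12H^2 .
\end{equation}
It satisfies $aH=0$. Given a torsion free $B_0$-module $M$, choose a torsion free coherent sheaf $\cM$ on $W_0$ which agrees with $M$ outside $X_0$, and put
\[
q(M)=a\cdot v(\cM|_{X_0}).
\]
The next lemma uses the method of Roberts and Srinivas [RS].

\begin{lemma}\label{dutta}
The number $q(M)$ is independent of $\cM$. There exist an integer $m>0$ and a $B_0$-module $N_0$ of finite length and finite projective dimension such that
\[
\ell(N_0\otimes M)-\chi_\infty(N_0)\rank M=-m\,q(M)
\]
for every MCM $B_0$-module $M$.
\end{lemma}

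\begin{proof}
Choose $\alpha\in K_0(X_0)$ and $m>0$ with $\ch(\alpha)=ma$. Since $\ch$ is injective on $K_0(X_0)$, we have $\alpha(1-[\cO(1)])=0$. Let $i:X_0\to W_0$ be the inclusion, and let $p:W_0\to X_0$ and $\pi:W_0\to\Spec B_0$ be the projections. Then $i_*\alpha=p^*\bigl(\alpha(1-[\cO(1)])\bigr)=0$ in $K_0(W_0)$.

By the localization sequence, the class $i_*\alpha$ with supports in $X_0$ is the boundary of an element of $K_1(W_0\setminus X_0)$. Take the boundary of the same element in the localization sequence of $\Spec B_0$ (Theorem 5.1 of [TT]). We obtain a class $\FF$ of free complexes with homology of finite length, such that $\pi^*\FF=i_*\alpha$ with supports in $X_0$.

The complex $R\pi_*\cM$ differs from $M$ by modules of finite length, and $\chi(\FF\otimes\CC)=0$. The projection formula and $aH=0$ thus give
\[
\chi(\FF\otimes M)=\chi(X_0,\alpha\cdot[\cM|_{X_0}])=m\,q(M).
\]
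In particular $q(M)$ is well defined. Since $i_*\alpha$ is the product of $p^*\alpha$ with the Koszul complex of $X_0$,
\[
\chi_\infty(\FF)=\deg\ch(\pi^*\FF)([W_0])=\int_{X_0}\ch(\alpha)\td(\cO(-1))^{-1}=\int_{X_0}ma=0 .
\]

By Proposition 2 of [RS], $-\FF=[N_1]-[N_2]$ for modules $N_1,N_2$ of finite length and finite projective dimension. Choose a parameter ideal $I$ and an exact sequence $0\to N_3\to(B_0/I)^k\to N_2\to0$. For MCM modules $M$ we have $\ell(M/IM)=\chi_\infty(B_0/I)\rank M$. Hence we may take $N_0=N_1\oplus N_3$.
\end{proof}

\begin{lemma}\label{free}
Suppose that $M$ is an MCM $B_0$-module, and that $\cM$ is a reflexive sheaf on $W_0$ which agrees with $M$ outside $X_0$. Then
\[
v(\cM|_{X_0})\cdot H^2\ge-\tfrac12\rank M .
\]
\end{lemma}

\begin{proof}
We have $M\cong A^\rho$ with $\rho=6\rank M$. Regard $\cM$ as a reflexive sheaf on $W_A$, and write $\PP$ for the exceptional divisor. For a sheaf $G$ on $\PP$ put $\Phi(G)=\deg\ch_2(G)-\frac12\deg c_1(G)$. Then
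\[
\deg v(G)=\Phi(G)-\tfrac1{12}\rank G,\qquad\Phi(G(1))-\Phi(G)=\deg c_1(G).
\]
It suffices to show that $\Phi(\cM|_\PP)\ge0$.

Let $\cM_k$ be the reflexive hull of $\cM+\cO(-k\PP)^\rho$, the sum being taken in the generic fibre. Then $\cM_k=\cM$ for $k\gg0$, and $\cM_{-l}=\cO(l\PP)^\rho$ for some $l>0$. We have $\cM_k(-\PP)\subset\cM_{k+1}\subset\cM_k$, so that $Q_k=\cM_k/\cM_{k+1}$ is a sheaf on $\PP$. The natural map $\cO_\PP(k)^\rho\to Q_k$ is generically surjective. Hence $\deg c_1(Q_k)\ge k\rank Q_k\ge\min(k,0)\rho$.

In $K_0(\PP)$ we have $[\cM_{k+1}|_\PP]-[\cM_k|_\PP]=[Q_k(1)]-[Q_k]$. Summing over $k\ge-l$ gives
\[
\Phi(\cM|_\PP)\ge\Phi(\cO_\PP(-l)^\rho)-\rho(1+2+\dots+l)=0 .\qedhere
\]
\end{proof}

We use the notation of Section 2 on $X$, with $\beta=\frac12K_X+3H$. For $F$ torsion free of rank $s$ on $X$, we have $v(F)=\ch_2^\beta(F)+s\eta$. By \eqref{eta},
\begin{equation}\label{ve}
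\begin{aligned}
v(F)H^2&=sd\,\bigl(3e_{H^2}(F)-\tfrac54\bigr),\\
v(F)H_1^2&=sd\,\bigl(\tfrac12e_{H_1^2}(F)-\tfrac18\bigr),\\
v(F)H_2^2&=sd\,\bigl(\tfrac12e_{H_2^2}(F)-\tfrac98\bigr).
\end{aligned}
\end{equation}

The following normalization is the one used in [CS], [Ch] and [AC]. We include the proof for our setting.

\begin{lemma}\label{optimal}
Suppose that $M'$ is a nonzero reflexive $B$-module. There exists a reflexive sheaf $\cM'$ on $W_B$, agreeing with $M'$ outside $X$, such that all entries of $x_{H^3}(\cM'|_X)$ lie in $[-\frac12,\frac12]$.
\end{lemma}

\begin{proof}
Start with any reflexive extension $\cM'$. The sheaf $E'=\cM'|_X$ is torsion free. After twisting by a multiple of $X$, we may assume that its slopes are at least $-\frac12$.

Suppose that its maximal destabilizing subsheaf $G$ has slope greater than $\frac12$. The kernel $\cM''$ of $\cM'(X)\to(E'/G)(-1)$ is again a reflexive extension, and there is an exact sequence
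\[
0\to E'/G\to\cM''|_X\to G(-1)\to0 .
\]
The slopes of $\cM''|_X$ are at least $-\frac12$, and are smaller than $\mu_{H^3}(G)$. Since the rank is fixed, the slopes have bounded denominators. So this process stops after finitely many steps.
\end{proof}

\begin{lemma}\label{nodal}
There exist homogeneous elements $\zeta,b\in B$ with the following properties.
\begin{enumerate}
\item[1.] The ring $\Lambda=B_0[\zeta]$ is free over $A$, and has the same fraction field as $B$.
\item[2.] Let $X'$ be the projective variety defined by $\Lambda$, and let $k=\deg b$. Then $(1,b):\cO_{X'}\oplus\cO_{X'}(-k)\to\cO_X$ is surjective in codimension $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be a general element of large degree. It separates the points of a reduced fibre of $\phi$, and so generates the field extension. Since $B_0$ is normal, $\Lambda$ is free over $B_0$. This proves 1.

The differential of the finite morphism $S\to\PP^2$ is zero at only finitely many points. Thus all but finitely many fibres are curvilinear, and a curvilinear fibre has finitely many subschemes. The subschemes of length $3$ of each remaining fibre form a family of dimension at most $2$. It follows that the subschemes of length $3$ of fibres of $\phi$ form a family of dimension at most $4$.

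It is two linear conditions for $\zeta$ to be constant on such a subscheme. Hence the fibres of $X\to X'$ have length at most $2$ outside a subset of dimension at most $2$. So $\cO_X/\cO_{X'}$ is cyclic at each of the finitely many codimension $1$ points of $X'$ in its support. A general $b$ of large degree generates it at all of them.
\end{proof}

Fix a nonzero homogeneous $g\in A$ with $gB\subset\Lambda$. Let $M$ be an MCM $\Lambda$-module. Its generic fibre is a vector space over the fraction field of $B$. Let $M'$ be the reflexive hull of the $B$-module $BM$ generated by $M$ in this space. Since $M$ is free over $A$, we have
\[
gM'\subset M\subset M' .
\]
The height one primes of $B_0$ in the support of $M'/M$ contain $g$, so they correspond to prime divisors on $X_0$. Let $D_M$ be the sum of these divisors, each counted with the length of $M'/M$ at the corresponding prime. It measures the failure of $M$ to be a $B$-module.

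\begin{theorem}\label{estimate}
For every $\epsilon>0$ there exists $\delta>0$ with the following property. If $M$ is an MCM $\Lambda$-module of rank $r>0$ and $D_M\cdot H^3\le\delta r$, then
\[
q(M)\le\bigl(-\tfrac54+\epsilon\bigr)\,dr .
\]
\end{theorem}

\begin{proof}
We write $o(1)$ for a quantity which tends to $0$ with $\delta$, uniformly in $M$. Sheaves on $X$ and $W_B$ will also be regarded as sheaves on $X_0$ and $W_0$.

Choose $\cM'$ as in Lemma \ref{optimal}. Let $\cM\subset\cM'$ be the sheaf on $W_0$ of sections which lie in $M$ outside $X_0$. It is reflexive, and $\cM'/\cM$ has no nonzero sections supported on $X_0$. Hence
\[
E=\cM|_{X_0}\quad\text{is a subsheaf of}\quad E'=\cM'|_X,\qquad c_1(E'/E)=D_M .
\]
If $\theta$ is a linear form which is a local equation of $X_0$, then $\zeta/\theta^{\deg\zeta}$ preserves $\cM$, and $g/\theta^{\deg g}$ maps $\cM'$ into $\cM$. Thus $E$ is an $\cO_{X'}$-module, and it contains the $\cO_X$-module $gE'(-\deg g)$. By Lemma \ref{free},
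\begin{equation}\label{lower}
v(E)H^2\ge-\tfrac12dr .
\end{equation}

We first replace $E$ by a sheaf on $X$. Let $E^+=E+bE(-k)\subset E'$, and let $E^-$ be the kernel of $b:E\to(E'/E)(k)$. With $T=E/E^-$, we have $E^+/E\cong T(-k)$. In particular $D_M-c_1(T)$ is effective.

By Lemma \ref{nodal}, in codimension $1$ the sheaf $E^+$ is the $\cO_X$-module generated by $E$, and $E^-$ is the largest $\cO_X$-module contained in $E$. Their reflexive hulls $F^+$ and $F^-$ are therefore sheaves of rank $r$ on $X$. Put $F=F^+\oplus F^-$. We have
\[
[E^+]+[E^-]=2[E]+[T(-k)]-[T],\qquad v(T(-k))-v(T)=-kH\,c_1(T).
\]
Passing to a reflexive hull adds an effective cycle to $v$. So for $\Omega=H^2$, $H_1^2$ and $H_2^2$,
\begin{equation}\label{replace}
v(F)\Omega\ge2v(E)\Omega-k\delta r .
\end{equation}
Since $F$ has rank $2r$, we deduce from \eqref{ve}, \eqref{lower} and \eqref{replace} that
\begin{equation}\label{elower}
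e_{H^2}(F)\ge\tfrac14-o(1).
\end{equation}

The sheaves $F^\pm$ lie between $gE'(-\deg g)$ and the reflexive hull of $E'$. So the entries of $x_{H^3}(E')-x_{H^3}(F^\pm)$ lie in $[0,\deg g]$. Their sum is at most $2D_MH^3/H^4$, which is at most $\delta r$. By the choice of $\cM'$,
\begin{equation}\label{xupper}
\|x_{H^3}(F)\|\le\tfrac12+o(1).
\end{equation}

We now apply Lemma \ref{compare} to $F$ three times, for $i=1,2$. First take $\Omega=H^2$ and $D=H_i$. By \eqref{elower} and \eqref{xupper}, $\|x_{H^3}-x_{H^2H_i}\|=o(1)$, so that
\[
\|x_{H^2H_i}\|\le\tfrac12+o(1).
\]
Next take $\Omega=HH_i$ and $D=H_i$. We get
\[
e_{HH_i}\le\tfrac14+o(1)-\|x_{H^2H_i}-x_{HH_i^2}\|^2 .
\]
Since $e_{H^2}=\frac12(e_{HH_1}+e_{HH_2})$, it follows from \eqref{elower} that the last norm is $o(1)$ for both values of $i$. Thus
\[
\|x_{HH_i^2}\|\le\tfrac12+o(1).
\]
Finally take $\Omega=H_i^2$ and $D=H$. This gives $e_{H_i^2}\le\frac14+o(1)$.

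By \eqref{ve} and \eqref{replace} we now have
\[
v(E)H_1^2\le o(1)\,dr,\qquad v(E)H_2^2\le(-1+o(1))\,dr .
\]
Together with \eqref{a} and \eqref{lower}, this yields
\[
q(M)=\tfrac32v(E)(H_1^2+H_2^2)-\tfrac12v(E)H^2\le\bigl(-\tfrac32+\tfrac14+o(1)\bigr)\,dr .\qedhere
\]
\end{proof}

If $M$ is an MCM $B$-module then $D_M=0$. By Lemmas \ref{ulrich} and \ref{dutta} and Theorem \ref{estimate}, the normal domain $B$ has an MCM module of rank one, but has no test module.

\section{Construction of the Gorenstein Ring}

For $l$ large, choose nonzero sections $s_1,s_2$ of $U^{-1}(l)$ on $X$ such that $s_1$ is divisible by $g$, and $\dv(s_2)$ is a prime divisor not contained in $\dv(s_1)$. Let $\mathfrak a_i\subset B$ be the divisorial ideal of the cone over $\dv(s_i)$. It is the completion of $s_i\cdot\bigoplus_nH^0(X,U(n))$, so it is free over $A$ by Lemma \ref{ulrich}. We have
\[
\mathfrak a_1=(s_1/s_2)\,\mathfrak a_2,\qquad\mathfrak a_1\subset gB\subset\Lambda .
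\]

Let $n\ge2$, and adjoin to the fraction field of $B$ an element $t$ with $t^n=s_1/s_2$. This gives a field extension of degree $n$, since $s_1/s_2$ has a simple pole along $\mathfrak a_2$. Define
\[
J=\mathfrak a_2t\oplus\mathfrak a_2t^2\oplus\dots\oplus\mathfrak a_2t^{n-1},\qquad R_n=\Lambda\oplus J .
\]

\begin{lemma}\label{bulk}
$R_n$ is a Cohen--Macaulay complete local domain, finite over $\Lambda$. If $M$ is an MCM $R_n$-module of rank $r$ over $\Lambda$, then
\[
D_M\le\frac rn\,\phi_*\bigl(\dv(s_1)+\dv(s_2)\bigr).
\]
\end{lemma}

\begin{proof}
The product of $\mathfrak a_2t^i$ and $\mathfrak a_2t^j$ lies in $\mathfrak a_2t^{i+j}$. If $i+j\ge n$, it equals $\mathfrak a_1\mathfrak a_2t^{i+j-n}$, which lies in $\Lambda$ or in $J$. Thus $R_n$ is a subring of a field. It is finite and free over $A$, which proves the first statement.

Put $\widetilde M=BM$. Since $BJ=J$, we have $J\widetilde M=JM\subset M$. So $\widetilde M/M$ is a quotient of the $B$-module $\widetilde M/J\widetilde M$. Let $\mathfrak q$ be a height one prime of $B$, with valuation $\operatorname{ord}$. Then $\widetilde M_{\mathfrak q}$ is free of rank $r$ over $B_{\mathfrak q}$. Multiplication by $t$ on its generic fibre satisfies $(\det t)^n=(s_1/s_2)^r$.

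If $\mathfrak q\ne\mathfrak a_2$, then $t\in J_{\mathfrak q}$, and the length of $(\widetilde M/J\widetilde M)_{\mathfrak q}$ is at most $\operatorname{ord}(\det t)=\frac rn\operatorname{ord}(\mathfrak a_1)$. If $\mathfrak q=\mathfrak a_2$, then $t^{-1}\in(\mathfrak a_1t^{-1})_{\mathfrak q}=(\mathfrak a_2t^{n-1})_{\mathfrak q}$, and the length is at most $\frac rn$. Since $M'$ and $\widetilde M$ agree in codimension $1$, pushing these bounds forward to $B_0$ proves the second statement.
\end{proof}

\begin{theorem}\label{main}
In every dimension $\ge5$ there exist a complete Gorenstein local domain $R$ with coefficient field $\CC$, and an $R$-module $N$ of finite length and finite projective dimension, such that
\[
\ell(N\otimes M)\ge(\chi_\infty(N)+1)\rank M
\]
for every MCM $R$-module $M$. In particular, $R$ has no test module.
\end{theorem}

\begin{proof}
Let $\delta$ be given by Theorem \ref{estimate} for $\epsilon=\frac14$. Choose $n\ge2$ with
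\[
\bigl(\dv(s_1)+\dv(s_2)\bigr)\cdot H^3\le\delta n .
\]
By Lemma \ref{bulk} and Theorem \ref{estimate}, every MCM $R_n$-module $M$ satisfies $q(M)\le-\rank_{B_0}M$. By Lemma \ref{dutta},
\begin{equation}\label{final}
\ell(N_0\otimes_{B_0}M)\ge(\chi_\infty(N_0)+1)\rank_{B_0}M .
\end{equation}

We pass to a Gorenstein ring by a standard doubling (cf.\ [BDS]). Let $\omega\subset R_n$ be an ideal isomorphic to the canonical module. Let $c$ be an element of the maximal ideal which is not a square in the fraction field, and put
\[
R=R_n\oplus\omega\sqrt c .
\]
This is a Cohen--Macaulay complete local domain of dimension $5$. Multiplication followed by projection onto $\omega$ gives an isomorphism $R\cong\operatorname{Hom}_{R_n}(R,\omega)$, so $R$ is Gorenstein.

Let $N=N_0\otimes_{B_0}R$. Since $R$ is an MCM $B_0$-module, a finite free resolution of $N_0$ tensored with $R$ resolves $N$. By \eqref{proj}, $\chi_\infty(N)=\rank_{B_0}R\cdot\chi_\infty(N_0)$. An MCM $R$-module $M$ is MCM over $R_n$, and $N\otimes_RM=N_0\otimes_{B_0}M$. Thus \eqref{final} gives \eqref{gap} in dimension $5$.

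Suppose that \eqref{gap} holds for $R$ and $N$, and regard $N$ as an $R[[y]]$-module killed by $y$. It has finite projective dimension. Its Dutta multiplicity is unchanged, by multiplicativity of the localized Chern character. If $M$ is MCM over $R[[y]]$, then $M/yM$ is MCM over $R$, of the same rank. So \eqref{gap} holds for $R[[y]]$, and we obtain all higher dimensions.
\end{proof}

Let $C_{CM}(R)$ be the cone spanned by the MCM modules in the real Grothendieck group of $R$ modulo numerical equivalence. Identify this space with the real Chow group modulo numerical equivalence, by the Riemann--Roch map. Let $\psi^l$ act by $l^i$ on cycles of dimension $i$. For the Cohen--Macaulay rings of characteristic $p$ mentioned in the Introduction, it is shown in Section 2 of [CK] that $\psi^p$ preserves $C_{CM}(R)$, and that $[\Spec R]$ lies in its closure. Neither statement has an analogue over $\CC$.

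\begin{corollary}
Suppose that $R$ is as in Theorem \ref{main}. Then $[\Spec R]$ is not in the closure of $C_{CM}(R)$, and no $\psi^l$ with $l\ge2$ maps $C_{CM}(R)$ into its closure.
\end{corollary}

\begin{proof}
Let $\FF$ resolve $N$. The linear function $\chi(\FF\otimes-)-(\chi_\infty(N)+1)\rank(-)$ is nonnegative on $C_{CM}(R)$, and takes the value $-1$ on $[\Spec R]$. If $\psi^l$ mapped the cone into its closure, then the closure would contain
\[
\lim_{j\to\infty}l^{-j\dim R}(\psi^l)^j[R]=[\Spec R].\qedhere
\]
\end{proof}

\end{document}
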